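\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}

\begin{document}

\title[Short proofs of the Chung-type LIL and exact moduli of continuity]
{Short proofs of the Chung-type law of the iterated logarithm and the exact
moduli of continuity for anisotropic Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three limit theorems of Lee and Xiao for anisotropic
Gaussian random fields with a harmonizable-type representation: the Chung-type law
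of the iterated logarithm and the exact local and uniform moduli of continuity.
All bounds on the limiting constants are retained. The main step approximates the
field, at each scale, by a single frequency band. This gives both the zero--one law
and the second Borel--Cantelli lemma needed for Chung's law, and its error is
controlled by the same inequality that bounds the small ball probability from below.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proofs of the main results of Lee and Xiao
\cite{LX23}. These concern a Gaussian random field $\{v(x), x\in\R^k\}$ that can be
split into independent frequency components (Assumption \ref{a1}) and is strongly
locally nondeterministic, abbreviated strongly LND (Assumption \ref{a2}).
Its increments need not be stationary.

We prove the Chung-type law of the iterated logarithm (LIL) in Theorem
\ref{Thm:Chung}, the exact local modulus of continuity in Theorem \ref{Thm:LIL},
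and the exact uniform modulus of continuity in Theorem \ref{Thm:MC}. They are
Theorems 4.4, 5.2 and 6.1 of \cite{LX23}, with the same hypotheses and the same
bounds on the constants, so the applications to SPDEs made there are unaffected.
No lemma of \cite{LX23} is assumed. Besides Kolmogorov's continuity theorem and
basic probability, the proof of Chung's LIL uses only \v{S}id\'ak's inequality.
The two moduli also use the Gaussian concentration inequality.

For fields with stationary increments, Chung's LIL was proved by Monrad and
Rootz\'en \cite{MR95}, Li and Shao \cite{LS01}, and Luan and Xiao \cite{LX10}.
Exact moduli of continuity were obtained by Marcus and Rosen \cite{MR06} and by
Meerschaert, Wang and Xiao \cite{MWX13}. The framework of \cite{LX23} has since been
adapted to fractional diffusion equations in \cite{CLX26,LW26}. Lee and Zhang
\cite{LZ26} have derived exact moduli from correlation bounds that are weaker than
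strong LND. Their general theorems do not address Chung's LIL, and their bounds on the
limits involve an unspecified universal constant.

Several ingredients below are borrowed. The passage from small ball estimates to
Chung's LIL through independent frequency blocks comes from \cite{MR95,LS01,LX23};
see also \cite{T95,DMX17} for such decompositions. The chaining in Lemma
\ref{Lem:chain} is Talagrand's \cite{T93}, as presented in \cite{L96,AL08}; for
chaining bounds on large balls, see also \cite[Section 3.5]{FFN}. The successive
conditioning in Lemma \ref{Lem:LND} is that of \cite{MR95,X09,MWX13}. Bounding a
modulus from above by concentration is a standard method; it is used for the local
modulus in \cite{LZ26}.

The savings over \cite{LX23} are the following.

\begin{enumerate}
\item There, the zero--one law and the upper bound in Chung's LIL have separate
proofs. The first uses the H\"older regularity of the low frequencies. The second
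uses Anderson's inequality, an entropy integral and an isoperimetric inequality.
Here both follow from one approximation of $v$ at the radii $r_n=\exp(-n^s)$
(Lemma \ref{Lem:loc}). For $s<1$ these radii are dense enough to compute the
$\liminf$, and for $s>1$ the approximating fields are independent. The lower bound
in the ordinary LIL is another immediate consequence.

\item The approximation needs no new tool. The lower bound for small ball
probabilities holds for balls of every size, and for large balls it is a tail
estimate. Applied with the metric replaced by its square root, it shows that the
approximation fails with summable probabilities.

\item The sharp upper bounds for the moduli are obtained in \cite{LX23} from
Talagrand's tail estimate \cite{T94}, the entropy bound for the modulus of continuity,
and two approximation arguments on nets. We normalize the increments before taking
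the supremum. One tail bound then gives both $\sqrt2$ and $\sqrt{2Q}$.
Similarly, a single lemma contains every use of strong LND.
\end{enumerate}

Section 2 lists the assumptions. Section 3 contains the approximation and the
zero--one law. Chung's LIL is proved in Section 4, and the local and uniform moduli
in Sections 5 and 6.

\section{Assumptions}

Throughout, $v$ is a centered real Gaussian field on $\R^k$ with continuous paths, and
$T$ is a compact rectangle with nonempty interior. The following hypotheses are those
of \cite{LX23}. The first two originate in \cite{DMX17} and \cite{X09}, respectively.

\begin{assumption}\label{a1}
There is a centered Gaussian family $\{v(A,x): A\in\mathscr B(\R_+),\ x\in T\}$
with two properties.

(a) Each $A\mapsto v(A,x)$ is an independently scattered Gaussian noise with
$v(\R_+,x)=v(x)$, and disjoint sets $A,A'$ give independent fields
$v(A,\cdot)$, $v(A',\cdot)$.

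(b) For some $c_0>0$, $a_0\ge0$ and $\gamma_1,\dots,\gamma_k>0$,
\begin{equation}\label{Eq:a1}
\big\|v(x)-v([a,b),x)-v(y)+v([a,b),y)\big\|_{L^2}
\le c_0\bigg(\sum_{j=1}^k a^{\gamma_j}|x_j-y_j|+b^{-1}\bigg)
\end{equation}
whenever $a_0\le a<b\le\infty$ and $x,y\in T$.
\end{assumption}

A further condition on $v([0,a_0),\cdot)$ is imposed in \cite{LX23}; we do not need it.
Put $\alpha_j=(1+\gamma_j)^{-1}$ and $Q=\sum_{j=1}^k\alpha_j^{-1}$, so that $Q>1$. Define
\[
\Delta(x,y)=\sum_{j=1}^k|x_j-y_j|^{\alpha_j},\qquad d(x,y)=\|v(x)-v(y)\|_{L^2}.
\]

\begin{assumption}\label{a2}
For some $c_2>0$, all $n\ge1$ and all $x,x^1,\dots,x^n\in T$, with $x^0=0$,
\[
\mathrm{Var}\big(v(x)\,\big|\,v(x^1),\dots,v(x^n)\big)\ge c_2\min_{0\le i\le n}\Delta^2(x,x^i).
\]
\end{assumption}

\begin{assumption}\label{a3}
For some $c_3>0$, we have $d\ge c_3\Delta$ on $T\times T$.
\end{assumption}

The letters $c,C$ denote positive constants that depend only on $T$ and the field,
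and $Z$ is a standard normal variable. Let $r_T$ be the $\Delta$-diameter of $T$.
For $z\in T$, write
\[
B(z,r)=\{x\in T:\Delta(x,z)\le r\},\qquad [f]_{z,r}=\sup_{x\in B(z,r)}|f(x)-f(z)|.
\]
By a \emph{$\rho$-net} of a set we mean a maximal subset whose points are at mutual
$\Delta$-distances greater than $\rho$. Every point of the set is within $\rho$ of the
net. The volume of $B(z,r)$ is comparable to $r^Q$, uniformly in $z\in T$ and
$r\le2r_T$. Comparing volumes, we see that every $\rho$-net $S$ of $B(z,r)$ satisfies
\begin{equation}\label{Eq:net}
c(r/\rho)^Q\le\#S\le C(r/\rho)^Q,\qquad 0<\rho\le r\le r_T.
\end{equation}

Let $d_A(x,y)=\|v(A,x)-v(A,y)\|_{L^2}$. Since $\Delta(x,y)\le r$ implies
$|x_j-y_j|\le r^{1+\gamma_j}$, condition \eqref{Eq:a1} gives
\begin{equation}\label{Eq:band}
d_{\R_+\setminus[a,b)}(x,y)\le c_0\,r\bigg(\sum_{j=1}^k(ar)^{\gamma_j}+(br)^{-1}\bigg)
\quad\text{if }\Delta(x,y)\le r\text{ and }a_0\le a<b.
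\end{equation}
The next lemma is essentially \cite[Proposition 2.2]{DMX17}.

\begin{lemma}\label{Lem:d}
Under Assumption \ref{a1}, $d_A\le d\le C\Delta$ on $T\times T$ for every Borel set $A$.
\end{lemma}

\begin{proof}
By (a), $d_A^2$ is additive in $A$, hence monotone and subadditive. If $r=\Delta(x,y)$ is
small, apply \eqref{Eq:band} to $[1/r,2/r)$ and to $[2/r,3/r)$. Their complements
cover $\R_+$, so $d(x,y)\le Cr$. For the remaining pairs, it suffices that $d$ is
bounded on $T\times T$.
\end{proof}

By Kolmogorov's continuity theorem, each $v(A,\cdot)$ therefore has a continuous
version, which we use. From now on, $c_1$ is any constant such that
$d(x,y)\le c_1\Delta(x,y)$ for all sufficiently close $x,y\in T$.

\section{Localization and a zero--one law}

We recall \v{S}id\'ak's inequality \cite{S67}: if $Y_1,Y_2,\dots$ are centered and
jointly Gaussian, and $u_i>0$, then
\begin{equation}\label{Eq:Sidak}
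\P\{|Y_i|\le u_i\text{ for all }i\}\ge\prod_i\P\{|Y_i|\le u_i\}.
\end{equation}
The countable case follows from the finite one by a monotone limit. The point of the
next lemma is that $u$ is not required to be small.

\begin{lemma}\label{Lem:chain}
Let $\theta\in\{\frac12,1\}$, $p=Q/\theta$, $z\in T$, $0<r\le r_T$ and $R>0$. Suppose that
$X$ is a continuous centered Gaussian field on $B(z,r)$ with
$\|X(x)-X(y)\|_{L^2}\le R\,(\Delta(x,y)/r)^\theta$. Then
\[
\P\{[X]_{z,r}\le u\}\ge\exp\big(-C(R/u)^p\big)\quad\text{for all }u>0.
\]
Consequently, $\P\{[X]_{z,r}>u\}\le C(R/u)^p$ and $\E[X]_{z,r}\le CR$.
\end{lemma}

\begin{proof}
We may take $R=1$. Let $S_0=\{z\}$, and for $m\ge1$ let $S_m$ be a $2^{-m/\theta}r$-net of
$B(z,r)$, so that $\#S_m\le C2^{mp}$. Attach to each $x\in S_m$ a nearest point
$\pi_mx\in S_{m-1}$. Then $X(x)-X(\pi_mx)$ has standard deviation at most $2^{1-m}$.
Choose $l\in\Z$ with $u/2<6\cdot2^{-l}\le u$, and consider the event
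\[
E=\big\{|X(x)-X(\pi_mx)|\le2^{-l-|m-l|/2}\text{ for all }m\ge1,\ x\in S_m\big\}.
\]
Every net point is joined to $z$ by one link of each level up to its own, and the net points
are dense. So on $E$ we have $[X]_{z,r}\le2^{-l}\sum_{j\in\Z}2^{-|j|/2}\le u$.
With $g(t)=-\log\P\{|Z|\le t\}$ and $j=m-l$, inequality \eqref{Eq:Sidak} gives
\[
-\log\P(E)\le C\,2^{lp}\sum_{j\in\Z}2^{jp}\,g\big(2^{j-1-|j|/2}\big).
\]
The series converges, because $g(t)=O(\log(1/t))$ as $t\to0$ and $g(t)=O(e^{-t^2/2})$
as $t\to\infty$. Since $2^l<12/u$, the first claim follows. The tail bound comes from
$1-e^{-t}\le t$, and integrating it bounds the mean because $p>1$.
\end{proof}

Fix $x_0\in T$, and abbreviate $[f]_r=[f]_{x_0,r}$ and $h(r)=r(\log\log(1/r))^{-1/Q}$.
Let $q=4/\min\{1,\gamma_1,\dots,\gamma_k\}$. Given $s>0$, define for large $n$
\[
r_n=\exp(-n^s),\qquad I_n=\big[n^{-q}/r_n,\ n^q/r_n\big),\qquad w_n=v(I_n,\cdot).
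\]
Note that $\min I_n\to\infty$ and that $r_n/n=o(h(r_n))$.

\begin{lemma}\label{Lem:loc}
Under Assumption \ref{a1}, the events $G_n=\{[v-w_n]_{r_n}<r_n/n\}$ satisfy
$\sum_n\P(G_n^c)<\infty$, for every $s>0$.
\end{lemma}

\begin{proof}
On $B(x_0,r_n)$, the increments of $v-w_n$ have $L^2$-norm at most $Cr_nn^{-4}$, by
\eqref{Eq:band} with $r=2r_n$. The norm is also at most $C\Delta(x,y)$, by Lemma
\ref{Lem:d}. It is therefore bounded by the geometric mean
$Cr_nn^{-2}(\Delta(x,y)/r_n)^{1/2}$. Lemma \ref{Lem:chain} with $\theta=1/2$ now gives
$\P(G_n^c)\le Cn^{-2Q}$.
\end{proof}

The two ranges $s<1$ and $s>1$ yield a zero--one law and an approximate second
Borel--Cantelli lemma for $v$.

\begin{proposition}\label{Prop:01}
Suppose that Assumption \ref{a1} holds.
\begin{enumerate}
\item[(i)] The variable $\Lambda=\liminf_{r\to0+}[v]_r/h(r)$ is a.s.\ equal to a constant
in $[0,\infty]$. If $s<1$, then $\Lambda=\liminf_n[v]_{r_n}/h(r_n)$.
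\item[(ii)] Let $s>1$, and let $\mathscr E_n\subset C(T)$ be Borel sets with
$\sum_n\P\{v\in\mathscr E_n\}=\infty$. Then a.s., for infinitely many $n$, some
$f\in\mathscr E_n$ satisfies $[v-f]_{r_n}<2r_n/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:loc}, a.s.\ $G_n$ occurs for all large $n$. The fields $w_n$ are jointly
Gaussian, and those with disjoint bands are uncorrelated.

(i) For $s<1$ we have $h(r_{n+1})/h(r_n)\to1$. As $[v]_r$ and $h(r)$ are monotone,
\[
\Lambda=\liminf_n\frac{[v]_{r_n}}{h(r_n)}=\liminf_n\frac{[w_n]_{r_n}}{h(r_n)}\quad\text{a.s.}
\]
Since $\min I_n\to\infty$, each finite family $(w_n)_{n\le N}$ is independent of
$(w_n)_{n\ge N'}$ for large $N'$. The last $\liminf$ is thus independent of every such
finite family, hence of itself, and so it is constant.

(ii) For $s>1$ and large $n$ we have $(n+1)^s-n^s\ge2q\log(n+1)$. So the bands $I_n$ are
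eventually disjoint, and the events
\[
F_n=\{[w_n-f]_{r_n}<r_n/n\text{ for some }f\in\mathscr E_n\}
\]
are eventually independent. Taking $f=v$ shows that
$\P(F_n)\ge\P\{v\in\mathscr E_n\}-\P(G_n^c)$. Hence $\sum_n\P(F_n)=\infty$, and a.s.\
$F_n\cap G_n$ occurs infinitely often. The triangle inequality finishes the proof.
\end{proof}

\section{Chung-type law of the iterated logarithm}

Strong LND enters only through the following lemma.

\begin{lemma}\label{Lem:LND}
Under Assumption \ref{a2}, there is $c_4\in(0,1)$ such that, for $z\in T$, $0<r\le r_T$,
$0<\rho\le c_4r$ and $u>0$,
\[
\P\Big\{\sup_{x,y\in B(z,r):\,\Delta(x,y)=\rho}|v(x)-v(y)|\le u\Big\}
\le\P\big\{\sqrt{c_2}\,\rho|Z|\le u\big\}^{c_4(r/\rho)^Q}.
\]
\end{lemma}

\begin{proof}
Take $c_4\le1/8$, and let $\{y^i\}$ be a $4\rho$-net of $B(z,r/2)$. Since $T$ is connected,
there are $x^i\in T$ with $\Delta(x^i,y^i)=\rho$. These points lie in $B(z,r)$ and are more
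than $2\rho$ apart. So at most one has $\Delta(x^i,0)<\rho$, and we discard that pair.
By \eqref{Eq:net}, at least $c_4(r/\rho)^Q$ pairs remain if $c_4$ is small.

Condition on all the $v(y^j)$ and on $v(x^j)$ for $j<i$. By Assumption \ref{a2},
$v(x^i)-v(y^i)$ is then normal with variance at least $c_2\rho^2$. Whatever its mean, it
lies in $[-u,u]$ with conditional probability at most $\P\{\sqrt{c_2}\,\rho|Z|\le u\}$.
Multiplying these bounds proves the lemma.
\end{proof}

\begin{proposition}\label{Prop:SB}
Under Assumptions \ref{a1} and \ref{a2}, there are $C_1,C_2\in(0,\infty)$ such that, for
all $x_0\in T$ and $0<u<r\le r_T$,
\begin{equation}\label{Eq:SB}
\exp\big(-C_1(r/u)^Q\big)\le\P\{[v]_{x_0,r}\le u\}\le\exp\big(-C_2(r/u)^Q\big).
\end{equation}
\end{proposition}

\begin{proof}
For the lower bound, use Lemma \ref{Lem:chain} with $\theta=1$ and $R=Cr$. For the upper
bound, note that on the event in question all increments in $B(x_0,r)$ are at most $2u$.
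Apply Lemma \ref{Lem:LND} with $\rho=c_4u$ and with $2u$ in place of $u$.
\end{proof}

For fixed $x_0$, let $\kappa_-$ and $\kappa_+$ be the lower and upper limits of
\begin{equation}\label{Eq:SBcon}
-(u/r)^Q\log\P\{[v]_{x_0,r}\le u\}\qquad\text{as }r\to0\text{ and }u/r\to0.
\end{equation}
Then $C_2\le\kappa_-\le\kappa_+\le C_1$ for any constants that satisfy \eqref{Eq:SB} at
$x_0$ for small $r$.

\begin{theorem}\label{Thm:Chung}
Suppose that Assumptions \ref{a1} and \ref{a2} hold, and let $x_0\in T$. There is a constant
$\kappa\in[\kappa_-,\kappa_+]$ such that
\[
\liminf_{r\to0+}\ \sup_{x\in T:\,\Delta(x,x_0)\le r}
\frac{|v(x)-v(x_0)|}{r(\log\log(1/r))^{-1/Q}}=\kappa^{1/Q}\quad\text{a.s.}
\]
In particular, $0<C_2\le\kappa\le C_1<\infty$, and $\kappa$ equals the limit of
\eqref{Eq:SBcon} whenever that limit exists.
\end{theorem}

\begin{proof}
The left-hand side is the constant $\Lambda$ of Proposition \ref{Prop:01}(i). Let $\lambda>0$.
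For $u=\lambda h(r_n)$ we have $(r_n/u)^Q=s\lambda^{-Q}\log n$. Hence
$p_n=\P\{[v]_{r_n}\le\lambda h(r_n)\}$ satisfies
\[
n^{-s\kappa_+/\lambda^Q-o(1)}\le p_n\le n^{-s\kappa_-/\lambda^Q+o(1)}.
\]

If $\lambda^Q<\kappa_-$, choose $s<1$ with $s\kappa_->\lambda^Q$. Then $\sum_np_n<\infty$.
The Borel--Cantelli lemma and Proposition \ref{Prop:01}(i) give $\Lambda\ge\lambda$.

If $\lambda^Q>\kappa_+$, choose $s>1$ with $s\kappa_+<\lambda^Q$. Then $\sum_np_n=\infty$.
By Proposition \ref{Prop:01}(ii) with $\mathscr E_n=\{f:[f]_{r_n}\le\lambda h(r_n)\}$, a.s.\
$[v]_{r_n}\le\lambda h(r_n)+2r_n/n$ infinitely often. Hence $\Lambda\le\lambda$.
\end{proof}

\begin{remark}
The small ball estimate in \cite{LX23} is stated for balls contained in $T$.
Our balls are relative to $T$, so Proposition \ref{Prop:SB} and Theorem \ref{Thm:Chung}
also cover boundary points. At an interior point the two kinds of ball agree for small $r$.
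\end{remark}

\section{The exact local modulus of continuity}

We need the Gaussian concentration inequality of Borell and of Tsirelson, Ibragimov and
Sudakov; see \cite[Section 7.1]{L01}. Let $(Y_t)$ be a countable centered Gaussian family
with $\E Y_t^2\le\sigma^2$, and suppose that $M=\sup_t|Y_t|$ is a.s.\ finite. Then
$\E M<\infty$ and
\begin{equation}\label{Eq:conc}
\P\{|M-\E M|>u\}\le2\exp\big(-u^2/(2\sigma^2)\big),\qquad u>0.
\end{equation}
By continuity, all suprema below can be taken over countable sets.

For $D\in\{d,\Delta\}$ and $0<r<1/e$, put
\begin{align*}
L_D(r)&=\sup_{x\in T:\,0<D(x,x_0)\le r}\frac{|v(x)-v(x_0)|}{D(x,x_0)\sqrt{\log\log(1/D(x,x_0))}},\\
U_D(r)&=\sup_{x,y\in T:\,0<D(x,y)\le r}\frac{|v(x)-v(y)|}{D(x,y)\sqrt{\log(1/D(x,y))}}.
\end{align*}
The limits $L_D(0+)$ and $U_D(0+)$ exist by monotonicity. Under Assumptions \ref{a1} and
\ref{a3}, we have $c_3\Delta\le d\le c_1\Delta$ near the diagonal. Thus
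$\log(1/d)\sim\log(1/\Delta)$ there, and
\begin{equation}\label{Eq:compare}
c_3L_d(0+)\le L_\Delta(0+)\le c_1L_d(0+),\qquad U_\Delta(0+)\le c_1U_d(0+).
\end{equation}
For $z\in T$ and large $n$, define also
\[
M_n(z)=\sup\bigg\{\frac{|v(x)-v(y)|}{d(x,y)}:\ x,y\in B(z,2e^{-n}),\ \Delta(x,y)\ge e^{-n-1}\bigg\}.
\]
Part (ii) of the next lemma is a form of a classical zero--one law
\cite[Lemma 7.1.1]{MR06}.

\begin{lemma}\label{Lem:tail}
Suppose that Assumptions \ref{a1} and \ref{a3} hold.
\begin{enumerate}
\item[(i)] $\P\{M_n(z)>C+u\}\le2e^{-u^2/2}$ for all $z\in T$, $u>0$ and large $n$.
\item[(ii)] If $L_D(0+)$ is a.s.\ finite, then it is a.s.\ constant. The same holds for $U_D(0+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $M_n(z)\le2c_3^{-1}e^{n+1}[v]_{z,2e^{-n}}$, so $\E M_n(z)\le C$ by Lemma
\ref{Lem:chain}. Apply \eqref{Eq:conc} with $\sigma=1$.

(ii) Since $L_D(0+)$ is finite and $v$ is bounded on $T$, each $L_D(r)$ is a.s.\ finite.
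Inequality \eqref{Eq:conc} applies with $\sigma^2=C/\log\log(1/r)$, so
$L_D(r)-\E L_D(r)\to0$ in probability. Thus $L_D(0+)$ is the limit of the numbers
$\E L_D(r)$. The argument for $U_D$ is identical, with $\sigma^2=C/\log(1/r)$.
\end{proof}

\begin{theorem}\label{Thm:LIL}
Suppose that Assumptions \ref{a1} and \ref{a3} hold, and let $x_0\in T$. Then a.s.
\[
\lim_{r\to0+}L_d(r)=\sqrt2\qquad\text{and}\qquad\lim_{r\to0+}L_\Delta(r)=\kappa,
\]
where $\kappa$ is a constant with $\sqrt2\,c_3\le\kappa\le\sqrt2\,c_1$.
\end{theorem}

\begin{proof}
Let $\lambda>\sqrt2$. By Lemma \ref{Lem:tail}(i) and the Borel--Cantelli lemma, a.s.\
$M_n(x_0)\le C+\lambda\sqrt{\log n}$ for all large $n$. For
$e^{-n-1}\le\Delta(x,x_0)\le e^{-n}$, we have $|v(x)-v(x_0)|\le M_n(x_0)\,d(x,x_0)$ and,
uniformly in $x$, $\log\log(1/d(x,x_0))\sim\log n$. Hence $L_d(0+)\le\lambda$.

Now let $0<\lambda<\sqrt2$, and choose $s>1$ with $s\lambda^2<2$. Pick $x^n\in T$ with
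$\Delta(x^n,x_0)=r_n$, write $d_n=d(x^n,x_0)$, and set
\[
\mathscr E_n=\big\{f:|f(x^n)-f(x_0)|\ge\lambda d_n\sqrt{s\log n}\big\}.
\]
The probabilities $\P\{v\in\mathscr E_n\}=n^{-s\lambda^2/2+o(1)}$ are not summable. By
Proposition \ref{Prop:01}(ii), a.s.
\[
|v(x^n)-v(x_0)|\ge\lambda d_n\sqrt{s\log n}-2r_n/n\quad\text{infinitely often.}
\]
As $d_n\ge c_3r_n$ and $\log\log(1/d_n)\sim s\log n$, we get $L_d(0+)\ge\lambda$.

Therefore $L_d(0+)=\sqrt2$ a.s. The claim about $L_\Delta$ follows from
\eqref{Eq:compare} and Lemma \ref{Lem:tail}(ii).
\end{proof}

\section{The exact uniform modulus of continuity}

The last theorem requires no further estimates.

\begin{theorem}\label{Thm:MC}
Suppose that Assumptions \ref{a1}, \ref{a2} and \ref{a3} hold. Then a.s.
\[
\lim_{r\to0+}U_\Delta(r)=\kappa\qquad\text{and}\qquad\lim_{r\to0+}U_d(r)=\kappa',
\]
where the constants $\kappa,\kappa'$ satisfy
\[
\sqrt{2Qc_2}\le\kappa\le\sqrt{2Q}\,c_1,\qquad\sqrt{2Qc_2}\,c_1^{-1}\le\kappa'\le\sqrt{2Q}.
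\]
\end{theorem}

\begin{proof}
Let $\lambda>\sqrt{2Q}$, and let $S_n$ be an $e^{-n}$-net of $T$. By \eqref{Eq:net} and
Lemma \ref{Lem:tail}(i),
\[
\P\Big\{\max_{z\in S_n}M_n(z)>C+\lambda\sqrt n\Big\}\le Ce^{nQ-n\lambda^2/2},
\]
which is summable. Every pair with $e^{-n-1}\le\Delta(x,y)\le e^{-n}$ lies in
$B(z,2e^{-n})$ for some $z\in S_n$, and $\log(1/d(x,y))\sim n$ uniformly over such pairs.
The Borel--Cantelli lemma gives $U_d(0+)\le\lambda$ a.s. By \eqref{Eq:compare} and Lemma
\ref{Lem:tail}(ii), both limits are constants, and
$\kappa\le c_1\kappa'\le c_1\sqrt{2Q}$.

It remains to show that $\kappa\ge\sqrt{2Qc_2}$. Let $0<\lambda<\sqrt{2Qc_2}$. Apply Lemma
\ref{Lem:LND} with $r=r_T$, so that $B(z,r)=T$, and with $u=\lambda\rho\sqrt{\log(1/\rho)}$.
As $\rho\to0$,
\[
\P\{U_\Delta(\rho)\le\lambda\}\le\big(1-\rho^{\lambda^2/(2c_2)+o(1)}\big)^{c\rho^{-Q}}\longrightarrow0.
\]
Since $U_\Delta(\rho)\to\kappa$ a.s., this forces $\kappa\ge\lambda$.
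\end{proof}

\end{document}
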